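# Squares and cubes as relators: the Freiheitssatz and relative hyperbolicity without unimodularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klyachko and Lurye proved an embedding theorem and a relative hyperbolicity theorem for $\langle G,t\mid w^k\rangle$, $k\ge2$, when $t$ has exponent sum $1$ in $w$. We remove the condition on the exponent sum for torsion-free groups, and more generally for groups without small torsion. Along the way we prove Howie's conjectured Freiheitssatz for $(A*B)/\langle\!\langle w^2\rangle\!\rangle$ whenever no letter of $w$ has order 2 or 3. For arbitrary $G$ and $k\ge3$, we show that any nonzero exponent sum suffices. We also answer the question of Klyachko and Lurye about involutions.

## 1. Introduction

We study one-relator products $(A*B)/\langle\!\langle w^k\rangle\!\rangle$ with $k\ge2$, and in particular
$$\widetilde G=(G*\langle t\rangle)/\langle\!\langle w^k\rangle\!\rangle .$$
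For $u\in\langle\!\langle w^k\rangle\!\rangle$, let $\operatorname{Area}(u)$ be the least number of conjugates of $w^{\pm k}$ whose product is $u$. Relative hyperbolicity is meant in Osin's sense [O1]. It follows once the factors in question embed and the area is bounded linearly in terms of length.

### Known results

Extending a theorem of Le Thi Giang [Le], Klyachko and Lurye [KL] proved the following. *If $w$ is unimodular (has exponent sum $1$ in $t$) and $k\ge2$, then $G*G^t$ embeds naturally in $\widetilde G$. If also $k\ge3$, or $G$ has no involutions, then $\widetilde G$ is hyperbolic relative to $G$.* They asked whether involutions can be allowed when $k=2$, and conjectured that they cannot. Chen [Ch] reproved the embedding of $G$ and the relative hyperbolicity, and extended the embedding to certain HNN extensions, again for exponent sum $\pm1$.

Howie conjectured that $A$ and $B$ embed in $(A*B)/\langle\!\langle w^k\rangle\!\rangle$ whenever $k\ge2$ and $w$ is not conjugate into a factor (see [Ch, §1]). The difficult exponents are $k=2,3$. The best general results known to me are these.

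* The factors embed if $k\ge4$ (Howie [H]), or if $k=3$ and no letter of $w$ has order 2 (Duncan–Howie [DH2]).
* For $k=2$ they embed under structural assumptions, for example if they are cyclic [BMS] or left-orderable. The latter result, due to Chen and Lodha [CL], holds even for $k=1$.
* A recent preprint of OpenAI [OA] proves that $G$ embeds in $\widetilde G$ whenever the exponent sum is nonzero, even for $k=1$. We do not use it.
* Relative hyperbolicity holds for $k\ge4$ in the absence of involutions [DH3]. For $k\ge2$ it holds if the factors are locally indicable [DH1] or, more generally, left-orderable (González–Mittal–Wood [GMW]).

### New results

For $u\in A*B$, let $\|u\|$ be its cyclically reduced length, with $\|u\|=0$ if $u$ is conjugate into a factor.

**Theorem A.** *Let $w\in A*B$ be cyclically reduced of length at least 2, and let $k\ge2$.*

1. *If no letter of $w$ has order 2 or 3, then every nontrivial $u\in\langle\!\langle w^k\rangle\!\rangle$ satisfies*
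$$(k-2)\operatorname{Area}(u)\le \tfrac12\|u\|-2 .$$
*Hence $A$ and $B$ embed in $(A*B)/\langle\!\langle w^k\rangle\!\rangle$, and for $k\ge3$ this group is hyperbolic relative to $\{A,B\}$.*
2. *If $A$ and $B$ have no nontrivial elements of order at most 31, then there is $\varepsilon=\varepsilon(w)>0$ such that*
$$(k-2+\varepsilon)\operatorname{Area}(u)\le\tfrac12\|u\|$$
*for all such $u$. Hence relative hyperbolicity also holds for $k=2$.*

In particular, Newman's theorem that one-relator groups with torsion are hyperbolic extends to one-relator products of **arbitrary torsion-free groups**.

The next theorem has no hypothesis on $G$. Write $|u|_t$ for the number of letters $t^{\pm1}$ in $u$.

**Theorem B.** *Let $G$ be any group, let $w\in G*\langle t\rangle$ have nonzero exponent sum in $t$, and let $k\ge2$. Then $G*G^t$ embeds naturally in $\widetilde G$, and every nontrivial $u\in\langle\!\langle w^k\rangle\!\rangle$ satisfies*
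$$(k-2)\operatorname{Area}(u)\le |u|_t-2 .$$
*Hence $\widetilde G$ is hyperbolic relative to $G$ for $k\ge3$.*

**Corollary C.** *Suppose that $G$ has no elements of order 2 or 3. Let $w\in G*\langle t\rangle$ be any element not conjugate into $G$, and let $k\ge2$. Then:*

1. *$G$ embeds in $\widetilde G$, and so does $G*G^t$ unless $w$ is conjugate into $G*G^t$;*
2. *$\widetilde G$ is hyperbolic relative to $G$ if $k\ge3$, or if $G$ has no nontrivial elements of order at most 31.*

Finally, we confirm the conjecture in [KL].

**Theorem D.** *If $G$ is any group with an involution $a$, then $\langle G,t\mid (t^2at^{-1}a)^2\rangle$ is not hyperbolic relative to $G$.*

### Sharpness and limits

The Euclidean triangle groups $\langle a,b\mid a^p,b^q,(ab)^k\rangle$ with $(p,q,k)=(3,3,3)$ and $(2,6,3)$ show that the inequality in Theorem A(1) fails if letters of order 3 or 2 are allowed. The case $(4,4,2)$ shows that part (2) needs a stronger hypothesis than part (1). The non-hyperbolic group $\langle g,t\mid g^3,[g,t]^3\rangle$ of [Le] shows that Theorem B fails for exponent sum zero.

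I do not claim that 31 is optimal. In particular, for $k=2$ and non-unimodular $w$, I do not settle relative hyperbolicity over involution-free groups with small odd torsion. Nor do I settle Howie's conjecture for words with letters of order 2 or 3.

### Method

Ordering the positions of $w$ and counting sign changes in a picture goes back to Duncan–Howie [DH1], the stackings of Louder–Wilton [LW], and Chen–Lodha [CL]. These arguments need orderable factors, to ensure that no region of the picture is cyclically oriented. Our main idea is to use a *random* order on the letters, which need not come from an order on the group. It suffices that each triangle be cyclically oriented with probability at most $1/2$.

The fixed-point step in Lemma 2 is a discrete form of an idea in [CL], combined with a sign count as in [DS]. Theorem B uses the change of splitting of Magnus and Klyachko (see [KL, §2]) and lexicographically extreme positions (compare [DH2]).

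## 2. Pictures

If $w=v^j$ with $j\ge 2$, replacing $(w,k)$ by $(v,jk)$ preserves the hypotheses of Theorems A and B and strengthens their conclusions. So in proving them we assume that **$w$ is not a proper power**.

Let $F$ be a free product $A*B$ or an HNN extension $\langle H,t\mid tPt^{-1}=Q\rangle$. Write $F=\pi_1X$, where $X$ is the usual graph of spaces with edge cylinder $Y\times[0,1]$. Here $Y$ is a point or a $K(P,1)$, respectively.

A cyclic word determines a loop in $X$. This loop crosses $Y\times\{\frac12\}$ between letters from different factors in the first case, and at the letters $t^{\pm1}$ in the second. Call these crossings *slots*.

Let $1\ne u\in\langle\!\langle w^k\rangle\!\rangle$ and $D=\operatorname{Area}(u)\ge1$. There is a map $\Sigma\to X$, where $\Sigma$ is a disc with $D$ holes, such that:

* the outer circle reads a chosen word for a conjugate of $u$, with $\ell$ slots, say;
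* each inner circle reads $w^k$ in one of its two directions, called *forward*.

Minimality of $D$ gives the following.

**(M)** No embedded path with null-homotopic image joins two inner circles of opposite forward orientations at the same point of the loop $w$.

Otherwise a curve surrounding the path and the two circles would be null-homotopic in $X$, and we could remove two holes.

Make the map transverse to $Y\times\{\frac12\}$. The preimage consists of closed curves, which we ignore, and disjoint *arcs* that pair up the slots. If the forward directions at both ends of an arc point to the same side of it, then the arc joins circles of opposite forward orientations.

Cutting along the arcs divides $\Sigma$ into *regions*. A *corner* is a segment of $\partial\Sigma$ between consecutive slots. An inner corner runs forward from its *tail* to its *head*. For a region $R$ with $m$ corners, put $\kappa(R)=m/2-\chi(R)$. There are twice as many corners as arcs, so
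$$\sum_R\kappa(R)=-\chi(\Sigma)=D-1. \tag{1}$$

A *polygon*, or *$m$-gon*, is a disc region with $m$ corners, all inner. Its boundary alternates between corners and *sides*, which are copies of arcs. This boundary reads a trivial element of a vertex group, since vertex groups embed in $F$.

**Lemma 1.** *Give each inner corner a weight in $[0,1]$, and let $W$ be the total weight. Call an $m$-gon heavy if its weight exceeds $m-2$, and let $Z$ be the number of heavy polygons. Then*
$$W\le 2(D-1)+2Z+\ell .$$

*Proof.* A polygon has weight at most $2\kappa$, or at most $2\kappa+2$ if it is heavy. A region that is not a disc has weight at most $m\le2\kappa$. A disc with $o\ge1$ outer corners has weight at most $m-o\le 2\kappa+o$. There are $\ell$ outer corners. Sum over the regions and use (1). ∎

## 3. Ordering the slots

In Sections 3–5, $w=x_1\cdots x_n\in A*B$ is cyclically reduced and has no letter of order 2 or 3. Indices are taken modulo the even number $n$. Corner $i$ carries the letter $x_i$. Its tail is slot $i$ and its head is slot $i+1$.

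Let $S$ be the smallest set that contains the letters of $w$ and is closed under inversion and under squaring elements of odd order. It is finite and has no elements of order 1, 2 or 3.

A *ranking* is an injective map $f:S\to\mathbb R\setminus\{0\}$ whose sign $\sigma=\operatorname{sgn}f$ satisfies $\sigma(x^{-1})=-\sigma(x)$.

**Lemma 2.** *For each ranking $f$ there are a linear order $\prec$ on the $n$ slots, integer heights $h_i$ of the corners, and a function $\epsilon:\mathbb Z\to\{\pm1\}$ with the following properties. Let $i,j$ be corners whose letters lie in the same factor.*

* **(O1)** *If $h_i<h_j$, then both ends of $i$ precede both ends of $j$.*
* **(O2)** *Suppose $h_i=h_j=h$. Give both heads the value $0$, and give the tails the values $\epsilon(h)f(x_i)$ and $\epsilon(h)f(x_j)$. Then an end of smaller value precedes an end of larger value.*
* **(O3)** *Suppose that corner $i$, read from its end $s$ to its end $e$, gives the same element as corner $j$, read from $s'$ to $e'$. Then $s\prec s'$ if and only if $e\prec e'$.*

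*Proof.* Choose $\eta=\pm1$ with $\eta\sum_i\sigma(x_i)\ge0$. Put $\epsilon(h)=\eta$ for $h<0$ and $\epsilon(h)=-\eta$ for $h\ge0$. Each map
$$\phi_i(h)=h+\epsilon(h)\sigma(x_i)$$
moves integers by $\pm1$, so it is nondecreasing on each parity class. Thus $\Phi=\phi_1\circ\dots\circ\phi_n$ is a nondecreasing self-map of $2\mathbb Z$. By the choice of $\eta$, we have $\Phi(-2n)\ge-2n$ and $\Phi(2n)\le2n$. Hence $\Phi$ has a fixed point.

Its trajectory gives an $n$-periodic sequence of integers $h_i\equiv i\pmod 2$ with
$$h_{i-1}=h_i+\operatorname{sgn}f_i,\qquad\text{where } f_i=\epsilon(h_i)f(x_i).$$
Order the slots by comparing lexicographically the infinite sequences
$$K_i=(h_{i-1},h_i,f_i,\ \ h_i,h_{i+1},f_{i+1},\ \dots).$$
The sequence $K_i$ determines $x_i,x_{i+1},\dots$. Since $w$ is not a proper power, the $n$ sequences are distinct.

For (O1), we have $h_j\ge h_i+2$. The first entries for the ends of $i$ are at most $h_i+1$, and those for the ends of $j$ are at least $h_j-1$. Equality is possible only for the two tails, and then the second entries decide.

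For (O2), a head has first entry $h$, and the tail of $i$ has first entry $h+\operatorname{sgn}f_i$. Two tails with equal first entries and different values are ordered by their third entries.

For (O3), by (O1) we may assume $h_i=h_j$. If both corners are read forward, or both backward, then $x_i=x_j$. So $K_i$ and $K_j$ start with the same triple, and they compare as $K_{i+1}$ and $K_{j+1}$ do. Otherwise $x_i=x_j^{-1}$, and (O2) gives
$$i\prec j+1\iff f_i<0\iff f_j>0\iff i+1\prec j.\qquad∎$$

We fix one such order for each ranking.

## 4. Random rankings

A *test pair* is a pair $\{x,z\}$ of distinct elements of $S$, in the same factor, such that $y=z^{-1}x\in S$. Its *score* is
$$g(x,z)=\sigma(y)\operatorname{sgn}\bigl(f(x)-f(z)\bigr)\in\{\pm1\}.$$
The score is symmetric in $x$ and $z$. It would always be $1$ if $f$ came from left orders on the factors. Note that
$$g(x,z)=\sigma(x)\sigma(y)\qquad\text{if }|f(x)|\ge|f(z)|. \tag{2}$$

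**Lemma 3.** *There is a finitely supported probability distribution on rankings for which every test pair has expected score $\mathbb Eg\ge0$. If every element of $S$ has infinite order or odd order at least 37, there is one for which every test pair has $\mathbb Eg>0$.*

*Proof.* **Construction.** The elements of odd order in $S$ are partitioned into *cycles* $C=\{a^{\pm2^i}:i\ge0\}$. If $a$ has order $N$, then $C$ consists of $L$ classes $\{x,x^{-1}\}$, where $L\ge1$ is least with $2^L\equiv\pm1\pmod N$.

List all the classes $\{x,x^{-1}\}$ in $S$ as follows.

1. First come the elements of infinite order, arranged so that $b^i$ precedes $b^j$ whenever $0<i<j$. This is possible because "$x^p=y^{\pm q}$ for some $p>q>0$" is a strict partial order on these classes.
2. Next come the elements of even order, with larger orders first.
3. Last come the cycles, in uniformly random order. In each cycle independently choose a uniformly random element $a$, put $a_i=a^{2^i}$, and list its classes as $a_0^{\pm1},\dots,a_{L-1}^{\pm1}$.

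Let $\rho(x)\ge1$ be the place of the class of $x$ in this list.

To *tie* $b$ means to require $\sigma(b^2)=\sigma(b)$. We then regard $b^{-1}$ as tied too. Make the following ties.

* If there are elements $b\in S$ of infinite order with $b^2\in S$, tie one of them, chosen uniformly at random.
* In each cycle, tie $a_i$ for every even $i\le L-2$, unless $a_i^3\in S$ and $\rho(a_i^3)<\rho(a_{i+1})$.

Different ties involve disjoint pairs of classes. Choose $\sigma$ uniformly subject to the ties and to $\sigma(x^{-1})=-\sigma(x)$, and put $f=\sigma\rho$.

**Negative contributions.** Condition on the list and the ties, and take a test pair with $\rho(x)\ge\rho(z)$. By (2), its mean score is nonnegative unless the equality $\sigma(y^{-1})=\sigma(x)$ is forced. Since $z=xy^{-1}$, this can happen in only two ways.

* We have $y^{-1}=x$, so $z=x^2$ and $\rho(x^2)\le\rho(x)$. Then $x$ lies in the last class of a cycle.
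* We have $\{x,y^{-1}\}=\{b,b^2\}$ with $b$ tied, so $z=b^3$ and $\rho(b^3)\le\rho(b^2)$. By construction, equality must hold. Then $b^3=b^{-2}$, so $b$ has order 5.

It therefore remains to consider pairs inside a cycle with $N=5$, and pairs $\{x,x^2\}$ inside a cycle with $N\ge7$.

**Cycles with $N=5$.** Here $a$ is tied, so $f(a^i)$ is monotone in $i\in\{-2,-1,1,2\}$. Thus $g(a^i,a^j)=1$ exactly when $|i-j|\le2$. Multiplication by 2 modulo 5 interchanges the three pairs of score $1$ with the three of score $-1$. Since $a$ is uniformly random, each pair has mean score $0$.

**Cycles with $N\ge7$.** Let $\tau$ be the expected number of indices $i$ for which $a_i$ is tied. There are three cases.

* If $a^3\notin S$, then $\tau=\lfloor L/2\rfloor\ge1$.
* If $a^3$ lies in another cycle, then $\tau=\frac12\lfloor L/2\rfloor$. This case excludes $N=7$, where $a^3\in C$, and $N=9$, where $a^3$ has order 3. So $N\ge11$, $L\ge4$ and $\tau\ge1$.
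* If $a^3=a_j^{\pm1}$, then $2\le j\le L-1$, and $j$ depends only on $N$. The tied indices are the even $i$ with $i+j\le L-1$. So $\tau=\lceil (L-j)/2\rceil\ge1$.

In each case the set of tied indices is independent of the choice of $a$. A fixed $x\in C$ is therefore tied with probability $\tau/L$, and then $g(x,x^2)=1$. It lies in the last class with probability $1/L$. Hence
$$\mathbb Eg(x,x^2)\ge(\tau-1)/L\ge0 .$$
This proves the first assertion.

**Strict positivity.** Assume the stronger hypothesis. As $N\ge37$, we have $L\ge6$. In the third case above, $3\cdot2^{L-j}\equiv\pm1\pmod N$, so $L-j\ge4$. Thus $\tau>1$ in all cases.

Every $x\in S$ with $x^2\in S$ is tied with positive probability. When it is tied, $\{x,x^2\}$ and $\{x,x^{-1}\}$ both have score $1$. So, under the distribution $\nu$ just constructed, all test pairs of these two forms have positive mean score.

Let $\pi=\{x,z\}$ be any other test pair. Then $x$, $z$ and $y=z^{-1}x$ lie in three different classes. Define a distribution $\nu_\pi$ as follows. Fix distinct absolute values for $f$ on $S$, with those of $x$ and $z$ consecutive, and choose $\sigma$ uniformly with no ties. If $\sigma(x)=\sigma(z)$, interchange $|f(x)|$ and $|f(z)|$ if necessary so that $g(x,z)=1$.

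Under $\nu_\pi$ the pair $\pi$ has mean score $1/2$. The interchange affects no other score. So by (2), every other test pair has mean score $0$, except possibly pairs of the form $\{b,b^2\}$. Mixing $\nu$ with sufficiently small positive multiples of all the $\nu_\pi$ makes every mean score positive. ∎

## 5. Proof of Theorem A

Take a picture as in Section 2, with $u$ cyclically reduced, so that $\ell=\|u\|$. Letters are nontrivial, so every disc region has at least two corners. Hence $\kappa(R)\ge0$ for all regions $R$.

By (M), an arc with both ends on inner circles joins slots that are distinct modulo $n$. Given a ranking $f$, orient each such arc towards its $\prec$-larger end. Call a polygon *cyclic* if its sides all ascend, or all descend, as we go round it. By (O1), all corners of a cyclic polygon have the same height, so (O2) applies to them.

**Lemma 4.**

1. *No 2-gon is cyclic.*
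2. *Each 3-gon determines a test pair, independent of $f$, whose score is $-1$ whenever the 3-gon is cyclic.*
3. *If $A$ and $B$ have no involutions, then for each 4-gon there is a ranking for which it is not cyclic.*

*Proof.* Part (1) follows from (O3).

(2) Suppose first that no side joins two tails. Then each side joins a head to a tail, and the letters satisfy $xyz=1$. If the 3-gon is cyclic, (O2) gives $\sigma(x)=\sigma(y)=\sigma(z)$. Since $x^{-1}z^{-1}=y$, the test pair $\{z^{-1},x\}$ then has score $-1$.

Otherwise some side joins the tails of two corners. Name their letters $x$ and $z$ so that the head of $z$ is joined to the tail of the third corner, whose letter is $y$. Then $x=zy$. If the 3-gon is cyclic, (O2) applied to these two sides shows that $f(z)-f(x)$ and $f(y)$ have the same sign. So $g(x,z)=-1$.

(3) Read the boundary as $y_1y_2y_3y_4=1$, entering the $j$th corner at slot $s_j$ and leaving it at slot $e_j$.

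Suppose two adjacent factors cancel, say $y_1y_2=1$. Then also $y_3y_4=1$. If all sides ascend, (O3) gives $s_1\prec e_2\prec s_3\prec e_4\prec s_1$, which is absurd. The descending case is symmetric.

So assume that no adjacent factors cancel. Then two tails joined by a side belong to different letters. Also $(y_1y_2)^2\ne1$, so after renumbering we have $y_1\ne y_3$. Let $x,x'$ be the letters of the first and third corners.

If these two corners point the same way round the 4-gon, then $x\ne x'$. Choose $f$ with its maximum at $x$ and its minimum at $x'$. If the 4-gon were cyclic, (O2) would make one of the sides at their tails ascend and the other descend, a contradiction.

If they point opposite ways, then $x'\ne x^{-1}$, and the sides at their tails lead to the two ends of a single corner. Say the side from the tail of $x'$ leads to its head. Choose $f$ with its maximum at $x$ and with $f(x')>0$. If the 4-gon were cyclic, (O2) would make the two tails both larger ends or both smaller ends of their sides. Again one side would ascend and the other descend. ∎

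Now mark each slot on an inner circle with $+$ if it is the larger end of its arc, and with $-$ if it is the smaller end. If its arc leads to the outer circle, mark it $+$ when it is the $\prec$-largest slot of $w$, and $-$ otherwise. Give an inner corner weight $1$ if its ends have different marks, and weight $0$ otherwise.

The largest slot of $w$ is always marked $+$, and the smallest is always marked $-$. So each inner circle has weight at least $2k$.

In a polygon, the corners of weight $0$ are exactly those where the sides switch between ascending and descending. Their number is even, so the heavy polygons are exactly the cyclic ones. Lemma 1 gives, for every ranking $f$,
$$kD\le D-1+Z(f)+\tfrac12\|u\|, \tag{3}$$
where $Z(f)$ is the number of cyclic polygons.

Suppose that $f$ is random and that, for some $\lambda\ge0$, each polygon $R$ is cyclic with probability at most $\lambda\kappa(R)$. By (1), $\mathbb EZ\le\lambda(D-1)$. Averaging (3) gives
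$$kD\le(1+\lambda)(D-1)+\tfrac12\|u\|. \tag{4}$$

Under the first distribution of Lemma 3, a 2-gon is never cyclic, and a 3-gon is cyclic with probability at most $\frac12=\kappa$. Larger polygons have $\kappa\ge1$. So (4) holds with $\lambda=1$, which is the inequality of Theorem A(1). It rules out $\|u\|=0$, so the factors embed.

Under the hypothesis of Theorem A(2), every nontrivial element of finite order has odd order at least 37. Take the second distribution of Lemma 3. A 4-gon has only finitely many possible patterns of corner positions and directions. For each pattern, mix in a ranking from Lemma 4(3), with positive probability small enough that all mean scores remain positive.

There is then $\delta>0$, depending only on $w$, such that 3-gons are cyclic with probability at most $(1-\delta)/2$, and 4-gons with probability at most $1-\delta$. Larger polygons have $\kappa\ge\frac32$. So (4) holds with $\lambda=\max(1-\delta,\frac23)<1$. Put $\varepsilon=1-\lambda$. ∎

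## 6. Proof of Theorem B

### 6.1. A splitting in which $w$ is positive

Inverting $w$ if necessary, let its exponent sum be $n>0$. Put $G_i=t^iGt^{-i}$. For $s\ge1$ let
$$H=G_0*\dots*G_s,\quad P=G_0*\dots*G_{s-1},\quad Q=G_1*\dots*G_s,\quad M=P\cap Q .$$
Then $G*\langle t\rangle=\langle H,t\mid tPt^{-1}=Q\rangle$ and $H=P*_MQ$.

For large $s$, a conjugate of $w$ has the form $ct^n$ with $c\in H$. Choose the least $s\ge1$ for which some conjugate has the form
$$w=c_1t\,c_2t\cdots c_nt,\qquad c_i\in H,$$
and replace $w$ by that conjugate.

Let $T$ be the Bass–Serre tree of $P*_MQ$. Choose $z$ among the $c_i$ so that the odd number $L=d_T(P,zQ)$ is as large as possible.

If $s\ge2$, then $L\ge3$. Otherwise every $c_i$ would lie in $PQ$. Moving each $Q$-part across the following $t$ would then put all the coefficients in $P$, contrary to the minimality of $s$.

If $s=1$, then $M=1$. If $s\ge2$, then $M$ is a free factor of $P$ and of $Q$, so it is malnormal in both. Put $\delta=0$ in the first case and $\delta=1$ in the second. In both cases,
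$$\text{a nontrivial element of $H$ fixes at most $\delta$ edges of $T$, and }2\delta<L. \tag{5}$$

Call the pairs of vertices $\{hP,hzQ\}$, $h\in H$, *special*. By (5), a special pair determines $h$.

Call a position $i\in\mathbb Z/n$, and any corner in that position, *special* if $c_i\in PzQ$. For such $i$, write $c_i=a_izb_i$ with $a_i\in P$ and $b_i\in Q$. Place a *base point* on the corner between $a_i$ and $z$.

### 6.2. Polygons

Take a picture for this HNN extension, where $u$ is any word over $H\cup\{t^{\pm1}\}$ representing a nontrivial element of $\langle\!\langle w^k\rangle\!\rangle$. Then $\ell=|u|_t$.

Since $w$ is positive, an arc between inner circles joins circles of opposite forward orientations. Two corners *face* each other at their tails on one side of the arc, and two face each other at their heads on the other side.

Call two facing corners *matched* if both are special and the path between their base points, along that side of the arc, has null-homotopic image. By (M), matched corners have different positions.

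**Lemma 5.** *Every polygon has an even number $m$ of corners. Either at least two of them are non-special, or all are special. In the latter case, the two corners are matched if $m=2$, and at least four corners are matched with a neighbour if $m\ge4$.*

*Proof.* The sides alternately join heads and tails. So $m=2l$ and the boundary relation is
$$c_{i_1}q_1c_{i_2}^{-1}p_1\cdots c_{i_{m-1}}q_lc_{i_m}^{-1}p_l=1,\qquad p_j\in P,\ q_j\in Q .$$
It gives a closed sequence of vertices $P,\ c_{i_1}Q,\ c_{i_1}q_1c_{i_2}^{-1}P,\dots$ of $T$, with one step for each corner. Each step has length between $1$ and $L$, and it is a special pair exactly when its corner is special. Since a special pair determines $h$, two consecutive special steps undo each other exactly when their corners are matched.

Consider a sequence of $j\ge2$ special steps in which no step undoes the previous one. The geodesics of two consecutive steps differ by a nontrivial element of $H$ fixing their common endpoint. That element fixes their overlap, which therefore has length at most $\delta$. By (5), the endpoints of the sequence are at distance at least
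$$jL-2(j-1)\delta>L. \tag{6}$$

Suppose exactly one corner is non-special. After cancelling backtracks, the other steps join the endpoints of its step. By (6), exactly one special step remains. The non-special step is then a special pair, a contradiction.

By (6), the graph whose edges are the special pairs is a forest. If all corners are special, the closed sequence traverses a finite tree in this forest and backtracks at each leaf. If that tree is a single edge, every corner is matched. Otherwise two leaves give four distinct matched corners. ∎

We shall assign to each inner corner a *cost* in $[0,4]$ so that
$$\text{each inner circle costs at least }4k,\qquad\text{each $m$-gon costs at most }4m-8. \tag{7}$$

If there is only one special position, give special corners cost 4 and all others cost 0. There are no matched corners, so (7) follows from Lemma 5. From now on, assume there are at least two special positions.

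### 6.3. Values and costs

For any position $i$, let $\beta_i$ be the infinite binary sequence recording which of $i,i+1,\dots$ are special, with $1$ meaning special.

For special $i$, let $i^+$ be the next special position. Let $r_i\in G*\langle t\rangle$ be the element read from the base point of $i$ to that of $i^+$. Put $R_i=(r_i,r_{i^+},\dots)$. The sequences $R_i$ are distinct, because $w$ is not a proper power.

Order the set of elements $r_i$ arbitrarily. Order the special positions by comparing the $\beta_i$ lexicographically, and break ties by comparing the $R_i$ lexicographically. Call the largest special position the *top* and the smallest the *bottom*.

There are two cases:

* **the regular case:** the special positions are equally spaced in $\mathbb Z/n$;
* **the irregular case:** they are not, and hence $\beta_{\rm top}>\beta_{\rm bottom}$.

A *zone* is a maximal strip of arcs between inner circles, with consecutive arcs separated by 2-gons. It cannot close up, since $\Sigma$ is connected and has an outer circle. The facing pairs along a zone have positions
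$$(i,j),\ (i+1,j+1),\ \dots,\ (i+d,j+d),$$
and all except the first and last belong to its 2-gons. By Lemma 5, the corners of each 2-gon are either both non-special or matched.

Suppose $(i',j')$ is a matched pair in a zone and another matched pair follows it. The next one is then $(i'^+,j'^+)$, and the strip between them shows that $r_{i'}=r_{j'}$. So $i'$ and $j'$ compare in the same way as $i'^+$ and $j'^+$. Hence the larger members of all matched pairs of a zone lie on the same one of its two circles.

Assign *values* to the inner ends of arcs. An arc leading to the outer circle gets value $0$. In a zone, all ends on one circle get the same value, and the ends on the other circle get its negative, as follows.

* If the zone has a matched pair, the circle carrying its larger member gets $+1$.
* Otherwise, in the regular case, both circles get $0$.
* Otherwise, in the irregular case, take a pair $(i,j)$ of the zone facing at their tails. The circle with the larger of $\beta_i,\beta_j$ gets $+1$. Break a tie arbitrarily.

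The comparison of $\beta_i$ with $\beta_j$ is the same for all pairs of a zone that face at their tails, and also for the first pair if that pair is matched. This gives:

**(V1)** In the irregular case, all values in zones are $\pm1$. If $i,j$ face at their tails and $\beta_i>\beta_j$, then the tail of $i$ has value $+1$.

In the regular case the special positions form a coset of a subgroup of $\mathbb Z/n$. The difference of facing positions is constant along a zone, and it lies in this subgroup if the zone has a matched pair. This gives:

**(V2)** In the regular case, an arc along which a special corner faces a non-special one has value $0$ at both ends.

Consider an inner corner with value $\alpha$ at its tail and $\omega$ at its head. Put $\mu=1$ if it is in the top position, $\mu=-1$ if it is in the bottom position, and $\mu=\alpha$ otherwise. Define its cost to be
$$|\alpha-\mu|+|\mu-\omega|\in[0,4].$$
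Going round an inner circle, $\mu$ passes from $1$ to $-1$ and back at least $k$ times. So the circle costs at least $4k$.

If a corner in the top or bottom position is matched at one end, then its value at that end equals $\mu$. Consequently every matched corner costs at most 2, and every 2-gon costs 0.

### 6.4. The cost of a polygon

Let $m=2l\ge4$. If all corners are special, then four are matched, and the total cost is at most $4m-8$. By Lemma 5, we may now assume that at least two corners are non-special.

**The regular case.** A non-special corner costs at most $|\alpha|+|\omega|$, and a special corner costs at most $2+|\alpha|+|\omega|$. If there is no special corner, the total is at most $2m\le4m-8$. Otherwise at least two sides join a special corner to a non-special one. By (V2), the total is then at most
$$2(m-2)+(2m-4)=4m-8 .$$

**The irregular case.** We add up the cost side by side.

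A side joining the tails of corners $i,j$ contributes $|\alpha_i-\mu_i|+|\alpha_j-\mu_j|$, where $\alpha_i=-\alpha_j=\pm1$. If both terms were nonzero, a top corner with value $-1$ would face a bottom corner, contrary to (V1). So there are two possibilities:

* the side contributes 0, and $\mu_i=-\mu_j$;
* the side contributes 2, and $\mu_i=\mu_j$. Call such a side *flat*.

A flat side with $\mu=-1$ meets a bottom corner, which is special. A flat side with $\mu=1$ meets a top corner whose tail has value $-1$. By (V1), its other corner has $\beta\ge\beta_{\rm top}$, so both its corners are special.

A side joining two heads contributes 2 if its corners have equal $\mu$, and at most 4 otherwise.

Let $e\le l$ be the number of flat sides. A cyclic sequence of $2l$ signs has an even number of equal adjacent pairs. So if $e$ is odd, some side joining heads contributes only 2. The total cost is therefore at most
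$$4l+4\lfloor e/2\rfloor .$$
This is at most $8l-8=4m-8$ unless $l=e=2$.

In that last case, the two flat sides have the same $\mu$, since otherwise three of the four corners would be special. All four sides then contribute 2, for a total of $8=4m-8$. This proves (7).

### 6.5. Conclusion

Apply Lemma 1 with weights equal to a quarter of the costs. By (7), $W\ge kD$ and $Z=0$. Hence
$$(k-2)D\le|u|_t-2 .$$
This holds for words over $H\cup\{t^{\pm1}\}$, and in particular for words over $G\cup\{t^{\pm1}\}$. It also shows that no nontrivial element of $H$ lies in $\langle\!\langle w^k\rangle\!\rangle$. Since $H$ contains $G_0*G_1$, a conjugate of $G*G^t$, Theorem B follows. ∎

## 7. Proofs of Corollary C and Theorem D

**Proof of Corollary C.** If $w$ is conjugate to $t^j$, then $j\neq0$ and $\widetilde G=G*\mathbb Z/|j|k$, and all claims are clear. Otherwise apply Theorem A with $A=G$ and $B=\langle t\rangle$. Since $\|u\|\le2|u|_t$, this gives the embedding of $G$ and part (2).

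It remains to embed $G*G^t$. By Theorem B we may assume that the exponent sum is zero. After conjugation, $w$ is a cyclically reduced element of $H=G_0*\dots*G_s$ that involves both $G_0$ and $G_s$. If $w$ is not conjugate into $G*G^t$, then $s\ge2$.

Define $P$ and $Q$ as in §6.1. The group $H$ has no elements of order 2 or 3, so Theorem A applies to both splittings $H=P*G_s=G_0*Q$. Thus $P$ and $Q$ embed in $\overline H=H/\langle\!\langle w^k\rangle\!\rangle$, and $\widetilde G$ is the HNN extension $\langle\overline H,t\mid tPt^{-1}=Q\rangle$. Hence $G_0*G_1\le P$ embeds in $\widetilde G$. ∎

**Proof of Theorem D.** Let $\Gamma=\langle a,t\mid a^2,(t^2at^{-1}a)^2\rangle$. The assignment $a\mapsto1$, $t\mapsto0$ defines an epimorphism $\Gamma\to\mathbb Z/2$. So $a$ has order 2 in $\Gamma$, and $\widetilde G=G*_{\langle a\rangle}\Gamma$.

The kernel $\Gamma_0$ of this epimorphism is generated by $x=t$ and $z=at^{-1}a$, and has presentation
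$$\Gamma_0=\langle x,z\mid (x^2z)^2,\ (xz^2)^2\rangle .$$
Pass to the free basis $v=x^2z$, $y=xz$. Then $xz^2=y^2v^{-1}y$, so
$$\Gamma_0=\langle v,y\mid v^2=1,\ vy^3v=y^{-3}\rangle .$$

The element $y^3$ has infinite order, as the infinite dihedral quotient shows. The subgroup $\langle y^3\rangle$ is normal in $\Gamma_0$, with quotient $\mathbb Z/2*\mathbb Z/3$. So the centraliser of $y^3$ has index 2 in $\Gamma_0$ and is not virtually cyclic. Moreover, $y^3$ is not conjugate into $G$, because it is an element of $\Gamma$ of infinite order and the amalgamated subgroup is finite.

In a group hyperbolic relative to $G$, every element of infinite order that is not conjugate into $G$ has virtually cyclic centraliser [O2, Theorem 4.3]. Hence $\widetilde G$ is not hyperbolic relative to $G$. ∎

Together with [KL], this shows that $\widetilde G$ is hyperbolic relative to $G$ for all unimodular $w$ and all $k\ge2$ if and only if $G$ has no involutions.
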